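\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\gb}{\texttt{git bisect}}
\newcommand{\golden}{\texttt{golden bisect}}
\newcommand{\tb}{\texttt{triple bisect}}
\newcommand{\vertex}[1]{\boldsymbol{#1}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\optr}{\mathrm{opt}_{\mathrm{rand}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{\textbf{Beyond greedy bisection: a constant-factor approximation for decision trees of bounded VC dimension}}
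\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the identification of one candidate among $n$ by yes/no queries taken from a given list. Finding the commit that introduced a bug is an instance of this problem, and \gb\ treats it greedily. The known approximation ratios for the general problem grow with $n$. The greedy rule loses a factor $\Omega(\log n/\log\log n)$ even on very simple instances. We show that \gb\ does so on trees, which disproves a conjecture of Courtiel, Dorbec and Lecoq.

Our main result is that the ratio need not depend on $n$. If the instance has VC dimension $d$, a randomised polynomial-time algorithm finds a decision tree whose average cost under the uniform prior is $O(d^2)$ times the optimum, for arbitrary query costs. For unit costs, the same ratio holds against the worst target if a constant probability of error is allowed.

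We deduce constant-factor approximations for regression search in planar or minor-free histories, and in histories whose merges lie on boundedly many branches. They hold for every prior, and in expectation for every faulty commit, with no error and no bound on the indegree. Finally, we approximate the deterministic worst-case optimum within a factor $O(d\log(\opt)(\log\log n)^2)$.
\end{abstract}

\section{Introduction}

A version control system stores the history of a project as a Directed Acyclic Graph (DAG) of commits. When a bug is discovered, one looks for the commit that introduced it by testing old versions. Tests are slow, so their choice matters. The tool \gb\ always tests the commit that divides the remaining suspects most evenly.

Courtiel, Dorbec and Lecoq~\cite{CDL} analysed this rule. They proved that it is a $1.71$-approximation when every commit has at most two parents, and that it can be exponentially worse than the optimum otherwise. Their positive results compare the algorithm with the lower bound $\log_2 n$. This works because binary DAGs always contain a balanced query. Without balanced queries the optimum can be anywhere between $\log_2 n$ and $n-1$, and an algorithm has to compete with the best strategy for the instance at hand.

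This is the difficulty of the Decision Tree problem, in which the queries are arbitrary subsets of the candidates. The problem is NP-hard~\cite{HR}, and the following is known about its approximation (see~\cite{Szy} for a recent account).
\begin{itemize}
\item For the average cost, there are $O(\log n)$-approximations~\cite{KPB,Das,GNR}. For arbitrary priors this is best possible unless $\mathrm{P}=\mathrm{NP}$~\cite{CPRAM}.
\item For the uniform prior and unit costs, Li, Liang and Mussmann~\cite{LLM} showed that the greedy ratio is $\Theta(\log n/\log C)$, where $C$ is the optimal cost. This gives the best known ratio, $O(\log n/\log\log n)$.
\item For the worst-case number of queries, the ratio $O(\log n)$ of the greedy rule~\cite{AMMRS} is best possible under standard assumptions~\cite{LN}.
\item Regression search in a tree can be solved exactly in the worst case~\cite{BFN} and within a factor $2$ on average. In general DAGs with arbitrary priors, the average case is hard to approximate within $o(\log n)$~\cite{CJLM}.
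\end{itemize}
Many natural instances, such as those given by halfspaces in fixed dimension or by planar graphs, have bounded VC dimension. This assumption is known to help for hitting set problems~\cite{BG}. We are not aware of an earlier result showing that it helps to approximate decision trees.

In this paper, we show that it does. First, Section~\ref{sec:greedy} explains why a new algorithm is needed. The greedy rule has ratio $\Omega(\log n/\log\log n)$ in bounded dimension, and so does \gb\ on trees, where it was conjectured in~\cite{CDL} to be a $2$-approximation.

Section~\ref{sec:main} contains the main result. An algorithm that we call \tb\ has ratio $O(d^2)$ for the average cost under the uniform prior, where $d$ is the VC dimension and the query costs are arbitrary. It rounds a linear program, and its running time is a fixed polynomial, whatever the value of $d$. A similar program determines the bounded-error randomised query complexity of every instance up to a factor $O(d^2)$.

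Section~\ref{sec:sparse} returns to version control. It gives constant ratios, for every prior and for every faulty commit, on two large families of histories. Section~\ref{sec:det} deals with deterministic strategies in the worst case. There our ratio is not constant, but it is polynomial in $d$ and $\log\log n$ whenever the optimum is polylogarithmic.

Two ingredients have close relatives in the literature. If our linear program is restricted to pairs of candidates, it becomes the minimax form of the classical adversary bound~\cite{Aar,LM}; we add constraints for triples. Our analysis counts shattered sets, using the induction step of Pajor's lemma~\cite{Paj}. Such counts were used in active learning by Hanneke~\cite{Han} and in prediction with abstention by Goel, Hanneke, Moran and Shetty~\cite{GHMS}. Blanchard et al.~\cite{BEGNY} combine the counts of all sizes in one weighted sum. The new step here is an integration over all scales of the weights that costs a function of $d$ only (Lemma~\ref{lem:potential}).

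\subsection{Formal definitions}

An \emph{instance} consists of a set $X$ of $n\ge2$ \emph{candidates} and a set $Q$ of $m$ \emph{queries}. Each query is a map $q\colon X\to\{0,1\}$, given by its table, and has a rational cost $c(q)>0$. It \emph{splits} a set $Y\subseteq X$ if it is not constant on $Y$. Every pair of candidates is assumed to be split by some query. One candidate is the unknown \emph{target}, and asking $q$ reveals its value on the target.

A \emph{strategy} is a binary decision tree $T$, with queries at the inner nodes and candidates at the leaves, that leads every target to a leaf bearing its name. We write $\cost_T(x)$ for the total cost of the queries asked when the target is $x$. A \emph{prior} is a positive rational probability distribution $\mu$ on $X$. We set
\[
\opt_\mu=\min_T\sum_{x}\mu(x)\,\cost_T(x),\qquad \opt=\min_T\max_x\cost_T(x).
\]
A \emph{randomised strategy} is a random decision tree, possibly with wrong leaves. Let $\optr$ be the least $R$ such that some randomised strategy has, for every target, expected cost at most $R$ and error probability at most $1/3$. Clearly $\optr\le\opt$. For unit costs, $\opt\ge\lceil\log_2n\rceil$.

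In the \emph{Regression Search Problem}~\cite{CDL}, we are given a DAG and a vertex $\vertex b$ known to be bugged. Every vertex counts as its own ancestor and its own descendant. The candidates are the ancestors of $\vertex b$, and the target is called the \emph{faulty commit}. Every vertex $\vertex v$ is a query of unit cost. The answer is $1$ (\emph{bugged}) if the faulty commit is an ancestor of $\vertex v$, and $0$ (\emph{clean}) otherwise.

\begin{definition}[Dimension]
A set $S\subseteq X$ \emph{shatters} a set $A\subseteq Q$ if each of the $2^{|A|}$ possible lists of answers to $A$ is given by some member of $S$. The \emph{VC dimension} $d$ of the instance is the largest size of a set shattered by $X$.
\end{definition}

We always have $1\le d\le\log_2n$. Subsets of shattered sets are shattered. For $\lambda\colon Q\to[0,\infty)$, we write $\lambda(W)=\sum_{q\in W}\lambda(q)$ and $|\lambda|=\lambda(Q)$. Inside $O(\cdot)$, logarithms are understood to be at least $1$.

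\subsection{Description of \tb}

The algorithm is guided by a fractional version of a strategy.

\begin{definition}[Plan]
A \emph{plan} is a map $z\colon X\times Q\to[0,1]$ such that
\begin{equation}\label{eq:plan}
\sum_{q\text{ splits }Y}\ \min_{x\in Y}z(x,q)\ \ge\ 1\qquad\text{for all }Y\subseteq X\text{ with }|Y|\in\{2,3\}.
\end{equation}
Its cost at $x$ is $K(x)=\sum_qc(q)z(x,q)$. The minima over all plans of $\sum_x\mu(x)K(x)$ and of $\max_xK(x)$ are denoted by $\tau_\mu$ and $\tau$.
\end{definition}

With one extra variable for each minimum in~\eqref{eq:plan}, both $\tau_\mu$ and $\tau$ are values of linear programs of polynomial size. For unit costs, \eqref{eq:plan} implies $K(x)\ge1$.

\begin{proposition}\label{prop:relax}
We have $\tau_\mu\le\opt_\mu$, $\tau\le\opt$ and $\tau\le3\,\optr$.
\end{proposition}

\begin{proof}
If the members of $Y$ do not all reach the same leaf of a tree, then the last node common to their paths carries a query that splits $Y$ and is asked for all of them. So, for a strategy, the indicator that $q$ is asked for the target $x$ is a plan. This proves the first two inequalities.

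A randomised strategy with error at most $1/3$ is correct on two given members of $Y$ simultaneously with probability at least $1/3$. By the same observation, $z(x,q)=\min\{1,\,3\,\P(q\text{ is asked for }x)\}$ is a plan.
\end{proof}

Let $p$ be a distribution on $X$, and draw $x_1,x_2,x_3$ independently from $p$. The \emph{score} of a query is
\[
\score(q)=\E\Big[\mathbf 1\{q\text{ splits }\{x_1,x_2,x_3\}\}\cdot\min_i z(x_i,q)\Big].
\]
A \emph{certificate} for $x$ in $S$ is a set of queries that contains, for each $y\in S\setminus\{x\}$, a query splitting $\{x,y\}$. Algorithm~\ref{algo:triple} describes \tb. The choice of the certificates will be specified in each application. For the uniform prior, Step~\ref{step:check} never occurs.

\begin{algorithm}[ht]
\caption{\tb}\label{algo:triple}
\textbf{Input.} An instance, a prior $\mu$ and a plan $z$.\\
\textbf{Output.} The target.\\
\textbf{Steps:}
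\begin{enumerate}
\item Set $S=X$.
\item If $S$ has one element, return it. Otherwise let $p$ be $\mu$ conditioned on $S$.\label{step:loop}
\item If $p(x)\le1/2$ for all $x$, ask one query $q$, chosen with probability proportional to $\score(q)/c(q)$.\label{step:sample}
\item Otherwise, \emph{check} the candidate $x$ with $p(x)>1/2$, that is, ask all the queries of a certificate for $x$ in $S$.\label{step:check}
\item Delete from $S$ the candidates that contradict an answer, and go to Step~\ref{step:loop}.
\end{enumerate}
\end{algorithm}

We shall use two inequalities on scores. Let $a(q)$ be the probability under $p$ of the less likely answer to $q$, and let $g(q)=\E\min\{z(x_1,q),z(x_2,q)\}$. If $q$ splits the three samples, then one of them gives the less likely answer, and the minimum in the score is at most the minimum over the two others. Hence
\begin{equation}\label{eq:upper}
\score(q)\le3\,a(q)\,g(q).
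\end{equation}
Moreover, \eqref{eq:plan} applies unless the three samples are equal, so
\begin{equation}\label{eq:lower}
\sum_q\score(q)\ge1-\sum_xp(x)^3\ge\frac34\qquad\text{if }\max_xp(x)\le\frac12.
\end{equation}

In particular Step~\ref{step:sample} is well defined, and every round deletes a candidate. By following all possible answers, and omitting the queries whose answer is already determined, we obtain in polynomial time an explicit random strategy with $n$ leaves.

\section{Pathological examples for greedy bisection}\label{sec:greedy}

Recall that \gb\ keeps only the remaining candidates, say $N$ of them, and queries one that maximises the smaller of its number of ancestors and its number of non-ancestors. We call this quantity its \emph{balance}. The variant \golden~\cite{CDL} does the same if the best balance is at least $N/\phi^2$, where $\phi$ is the golden ratio. Otherwise it maximises the balance over a restricted set: the minimal vertices with more ancestors than non-ancestors, and their parents. Both algorithms were conjectured in~\cite{CDL} to be $2$-approximations on trees oriented towards the root. Such trees have $d=1$.

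\begin{proposition}\label{prop:tree}
There are arbitrarily large trees on which \gb\ and \golden\ use $\Omega(\log n/\log\log n)\cdot\opt$ queries in the worst case.
\end{proposition}

\begin{proof}
Take $k$ large and $L=\lfloor k/\log_2k\rfloor$. We build trees $T_0,\dots,T_L$, where $T_i$ has $n_i$ vertices and sink $\vertex r_i$. The tree $T_0$ is a path on $L$ vertices. To obtain $T_{i+1}$, add to $T_i$ a new sink $\vertex r_{i+1}$ and $k$ disjoint paths on $n_i+1$ vertices. The parents of $\vertex r_{i+1}$ are $\vertex r_i$ and the ends of these paths. Then $n=n_L$ lies between $(k+1)^L$ and $L(2k+2)^L$, so $\log n=\Theta(k)$. The marked vertex is $\vertex r_L$.

One can query $\vertex r_{L-1},\vertex r_{L-2},\dots$ until some $\vertex r_i$ is clean, then query the other $k$ parents of $\vertex r_{i+1}$, and finish with a binary search in one path. If no $\vertex r_i$ is clean, that path is $T_0$. Thus $\opt\le L+k+\lceil\log_2n\rceil=O(k)$.

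Now place the faulty commit in $T_0$. Suppose that the remaining graph consists of $T_i$, the vertices $\vertex r_{i+1},\dots,\vertex r_L$, and $j\ge1$ of the paths attached to $\vertex r_{i+1}$. The ends of these paths have balance $n_i+1$. The other vertices of the paths and the vertices of $T_i$ have at most $n_i$ ancestors, and $\vertex r_{i+1},\dots,\vertex r_L$ have fewer than $L\le n_i$ non-ancestors. So \gb\ queries the end of a path. So does \golden: if $n_i+1<N/\phi^2$, then $\vertex r_{i+1}$ is a minimal vertex with more ancestors than non-ancestors.

The answer is clean, and only that path disappears. By induction, both algorithms query all $kL=\Omega(k^2/\log k)$ paths.
\end{proof}

The greedy rule also fails on average in bounded dimension, even when it may choose among all queries. Here is a variant of the grid examples of~\cite{Das,LLM}, with $k$ and $L$ as above. The candidates are the cells of a grid with $2k$ columns, whose rows are the words of $\{1,\dots,k\}^L$ in lexicographic order. The queries are ``does the row have prefix $u$?'' and ``is the column $j$ and the row at most $i$?''. They are axis-parallel rectangles. Any $r$ of them produce $O(r^2)$ lists of answers, so $d=O(1)$.

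Finding the column and then the row takes $O(k)$ queries. However, while the row is unknown, a test of its next letter cuts off at least a fraction $1/k$ of the candidates, whereas a column query cuts off at most $1/(2k)$. So the greedy rule finds the letters by trial and error, with $\Omega(kL)$ queries on average.

\section{Approximation ratio for bounded dimension}\label{sec:main}

\subsection{Results}

\begin{theorem}\label{thm:main}
There is a randomised polynomial-time algorithm that, given an instance of VC dimension $d$ with arbitrary costs and a prior $\mu$, outputs a strategy $T$ such that
\[
\E\sum_x\mu(x)\,\cost_T(x)\ \le\ O\Big(d^2+\ln\frac{\max\mu}{\min\mu}\Big)\cdot\opt_\mu.
\]
In particular, it is an $O(d^2)$-approximation algorithm for the uniform prior.
\end{theorem}

The tree $T$ never errs. The expectation concerns only its construction, and keeping the best of several trials gives the bound with high probability. The algorithm does not need to know $d$.

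For example, let the candidates be the labellings of $m$ points of $\mathbb R^D$ by halfspaces, with the uniform prior, and let a query reveal one label. This is pool-based active learning, where the greedy guarantee of~\cite{Das} is $O(D\log m)$. Theorem~\ref{thm:main} gives $O(D^2)$ for every size of the pool, in time polynomial in the number of labellings.

The second result needs no prior.

\begin{theorem}\label{thm:every}
Consider an instance with unit costs, and let $0<\varepsilon\le1/3$. In time polynomial in $n$, $m$ and $1/\varepsilon$, one can sample a randomised strategy that, for every target, errs with probability at most $\varepsilon$ and asks $O(d^2+\log(1/\varepsilon))\cdot\tau$ queries in expectation. Consequently,
\[
\tau/3\ \le\ \optr\ \le\ O(d^2)\,\tau .
\]
\end{theorem}

\noindent\textit{\textbf{Proof idea}}
When the plan recommends a query for many of the remaining candidates, it probably recommends it for the target. So the plan can pay for a weight $\lambda(q)$ placed on that query. Over the whole run, the expected total weight is at most twice the cost of the plan. We then define a potential from the shattered sets, weighted by $\lambda$. Adding one unit of weight raises it by $O(d)$, and spending one unit of cost in Step~\ref{step:sample} lowers it by $\Omega(1/d)$ in expectation.

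\subsection{The shattering potential}

Fix a nonempty set $S\subseteq X$ and weights $\lambda\colon Q\to[0,\infty)$. For $\sigma>0$ and $0\le r\le d$, put
\[
Z_r(\sigma)=\sum_{\substack{A\text{ shattered by }S\\|A|=r}}\ \prod_{q\in A}\sigma\lambda(q),
\qquad Z=\sum_{r=0}^dZ_r,
\qquad N=\max\Big\{Z_0,\dots,Z_d,\ \frac78Z\Big\}.
\]
Here $Z_0=1$. The \emph{potential} is
\[
\Psi(S,\lambda)=\int_0^\infty\ln N(\sigma)\,\frac{d\sigma}{\sigma^2}.
\]
The integral converges, since $N=1$ near $0$ and $N$ grows at most polynomially. The potential is nonnegative, it vanishes for $\lambda=0$, and it cannot increase when $S$ shrinks.

The function $N$ is close enough to $Z$ to detect a drop of $Z$ by a quarter. But when a single size $r$ dominates, $N$ ignores the other sizes. This is what removes the dependence on the number of scales.

If $q$ splits $S$, let $S^0$ and $S^1$ be the two parts, and set
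\[
\delta(q)=\big(\Psi(S,\lambda)-\Psi(S^0,\lambda)\big)+\big(\Psi(S,\lambda)-\Psi(S^1,\lambda)\big).
\]

\begin{lemma}\label{lem:potential}
The potential has the following properties.
\begin{enumerate}[(i)]
\item If $\lambda'\ge\lambda$ pointwise, then $\Psi(S,\lambda')-\Psi(S,\lambda)\le16d\,(|\lambda'|-|\lambda|)$.
\item Let $Q^+$ be the set of queries that split $S$ and have positive weight. Then $\delta>0$ on $Q^+$, and
\[
\sum_{q\in Q^+}\frac{\lambda(q)}{\delta(q)}\le56d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\sigma$, let $A$ be a random set shattered by $S$, drawn with probability $Z(\sigma)^{-1}\prod_{q\in A}\sigma\lambda(q)$. It has size $r$ with probability $P_r=Z_r/Z$. Let $R(\sigma)$ and $V(\sigma)$ be the mean and the variance of $|A|$. Differentiation gives $\sigma(\ln Z)'=R$ and $\sigma R'=V$. So $R$ is nondecreasing with values in $[0,d]$, and
\begin{equation}\label{eq:variance}
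\int_0^\infty V(\sigma)\,\frac{d\sigma}\sigma\le d.
\end{equation}

\begin{claim}\label{cl:derivative}
For every query $q$, we have $\partial\ln N(\sigma)/\partial\lambda(q)\le16\,\sigma V(\sigma)$ wherever this derivative exists.
\end{claim}

Each $Z_r$ is affine in $\lambda(q)$. Deleting $q$ from a shattered set leaves a shattered set, so the slope is at most $\sigma Z_{r-1}$, where $Z_{-1}=0$. Thus $N$ is piecewise affine in $\lambda(q)$, and its derivative is that of any term attaining the maximum. We use the formula $V=\sum_{i<j}P_iP_j(j-i)^2$.

If $N=Z_r$ for some $r$, then $P_r\ge7/8$. The derivative of $\ln N$ is then at most $\sigma P_{r-1}/P_r\le\sigma V/P_r^2\le2\sigma V$. Otherwise $N=\frac78Z$ and every $P_r$ is below $7/8$. Then the derivative of $\ln N$ is at most $\sigma$, while $V\ge\frac12(1-\sum_rP_r^2)\ge\frac1{16}$. This proves the claim.

To obtain (i), raise the weights from $\lambda$ to $\lambda'$ one coordinate at a time. Integrate Claim~\ref{cl:derivative} along this path and against $d\sigma/\sigma^2$, and apply~\eqref{eq:variance} at each point of the path.

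\medskip
We turn to (ii). Define
\[
e_q(\sigma)=\P\big(q\notin A\text{ and }A\cup\{q\}\text{ is shattered by }S\big).
\]
The bijection $A\mapsto A\cup\{q\}$ shows that
\begin{equation}\label{eq:marginal}
\P(q\in A)=\sigma\lambda(q)\,e_q(\sigma).
\end{equation}
For $q\in Q^+$, let $\omega(q)$ be the Lebesgue measure of $\{\sigma>0:e_q(\sigma)>1/2\}$. It is finite by~\eqref{eq:marginal}. It is positive, because $\{q\}$ is shattered and so $e_q(\sigma)\ge1/Z(\sigma)$, which tends to $1$ as $\sigma\to0$.

\begin{claim}\label{cl:drop}
For $q\in Q^+$, we have $\delta(q)\ge1/(7\omega(q))$.
\end{claim}

Let $Z^b$ and $N^b$ be the functions associated with $S^b$. A set shattered by $S^0$ or $S^1$ is shattered by $S$. A set shattered by both does not contain $q$, and together with $q$ it is shattered by $S$. Therefore $Z^0+Z^1\le(1+e_q)Z$.

At any $\sigma$ with $e_q(\sigma)\le1/2$, some $b$ thus satisfies $N^b\le Z^b\le\frac34Z\le\frac67N$. Since $N^0,N^1\le N$ everywhere,
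\[
\delta(q)\ \ge\ \ln\frac76\int_{\{e_q\le1/2\}}\frac{d\sigma}{\sigma^2}\ \ge\ \frac17\int_{\omega(q)}^\infty\frac{d\sigma}{\sigma^2}\ =\ \frac1{7\omega(q)}.
\]
The second inequality holds because $\sigma^{-2}$ is decreasing and the omitted set has measure $\omega(q)$.

\begin{claim}\label{cl:sum}
We have $\sum_{q\in Q^+}\lambda(q)\,\omega(q)\le8d$.
\end{claim}

Fix $\sigma$. Let $W=\{q\in Q^+:e_q(\sigma)>1/2\}$ and $w(\sigma)=\sigma\lambda(W)$. By~\eqref{eq:marginal}, $\E|A\cap W|\ge w/2$. Every shattered set is the union of a shattered set disjoint from $W$ and a subset of $W$. Hence
\[
Z(\sigma)\,\E\,e^{-4|A\setminus W|}\ \le\ Z(e^{-4}\sigma)\prod_{q\in W}\big(1+\sigma\lambda(q)\big)\ \le\ Z(e^{-4}\sigma)\,e^{w}.
\]
By Jensen's inequality, the left-hand side is at least $Z(\sigma)\,e^{-4R(\sigma)+2w}$. Taking logarithms, we get
\[
w(\sigma)\ \le\ 4R(\sigma)-\ln Z(\sigma)+\ln Z(e^{-4}\sigma)\ =\ \int_0^4\big(R(\sigma)-R(e^{-u}\sigma)\big)\,du.
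\]
Now integrate against $d\sigma/\sigma$. The left-hand side becomes $\sum_q\lambda(q)\omega(q)$. On the right, $R(\sigma)-R(e^{-u}\sigma)=\int_0^uV(e^{-s}\sigma)\,ds$ has integral at most $ud$ by~\eqref{eq:variance}. The total is at most $\int_0^4ud\,du=8d$, as claimed.

Claims~\ref{cl:drop} and~\ref{cl:sum} give (ii).
\end{proof}

\subsection{Bounding the cost of the queries}

In this subsection the target is drawn from $\mu$. The next lemma allows any implementation of Step~\ref{step:check} that uses only earlier answers and independent coins, and that either deletes the checked candidate or ends the search.

\begin{lemma}\label{lem:core}
For every plan, the expected total cost of the queries asked in Step~\ref{step:sample} is at most $Cd^2\sum_x\mu(x)K(x)$, where $C=7168$. Each candidate $x$ is checked at most once, and with probability at most $2\mu(x)$.
\end{lemma}

\begin{proof}
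Number the rounds $t=1,\dots,n$, adding idle rounds after the end. Let $S_t$, $p_t$ and $g_t$ be the values of $S$, $p$ and $g$ at the start of round $t$, and let $S_{n+1}$ be the final set. Given the coins and answers of the earlier rounds, the target has distribution $p_t$. In particular, given that $x$ is checked in round $t$, it is the target with probability more than $1/2$. These events are disjoint for different $t$, which proves the second assertion.

For the first assertion, define the nondecreasing weights
\[
\lambda_0=0,\qquad\lambda_t(q)=c(q)\max_{s\le t}g_s(q).
\]

\begin{claim}\label{cl:mass}
We have $\E|\lambda_n|\le2\sum_x\mu(x)K(x)$.
\end{claim}

Fix $q$ and let $U_\theta=\{x:z(x,q)\ge\theta\}$. Then $g_t(q)=\int_0^1p_t(U_\theta)^2\,d\theta$. For a fixed set $U$, the sequence $p_t(U)$ is a martingale with values in $[0,1]$ that starts at $\mu(U)$. Doob's maximal inequality gives $\P(\max_tp_t(U)\ge u)\le\mu(U)/u$. Hence
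\[
\E\max_tp_t(U)^2\le\int_0^12u\cdot\frac{\mu(U)}u\,du=2\mu(U).
\]
It follows that $\E\max_tg_t(q)\le2\int_0^1\mu(U_\theta)\,d\theta=2\sum_x\mu(x)z(x,q)$. Multiplying by $c(q)$ and summing over $q$ proves the claim.

\medskip
Let $\Delta_t=\Psi(S_t,\lambda_t)-\Psi(S_{t+1},\lambda_t)$. This quantity is nonnegative in every round.

\begin{claim}\label{cl:drift}
If round $t$ uses Step~\ref{step:sample}, then, conditionally on the past, its expected cost is at most $224d\cdot\E\Delta_t$.
\end{claim}

We take $\delta$ with respect to $(S_t,\lambda_t)$. All sums below run over the queries of positive score, which belong to $Q^+$ by~\eqref{eq:upper}. Let $M=\sum_q\score(q)/c(q)$. The expected cost of the round is $\frac1M\sum_q\score(q)$.

Each answer to $q$ has probability at least $a(q)$, so asking $q$ lowers the potential by at least $a(q)\delta(q)$ in expectation. By~\eqref{eq:upper}, we have $a(q)/c(q)\ge\score(q)/(3\lambda_t(q))$. The Cauchy--Schwarz inequality then yields
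\[
\E\Delta_t\ \ge\ \frac1{3M}\sum_q\score(q)^2\,\frac{\delta(q)}{\lambda_t(q)}
\ \ge\ \frac{\big(\sum_q\score(q)\big)^2}{3M\sum_q\lambda_t(q)/\delta(q)}.
\]
By~\eqref{eq:lower} and Lemma~\ref{lem:potential}(ii), this is at least $\frac{3/4}{3\cdot56d}=\frac1{224d}$ times the expected cost. The claim follows.

\medskip
Finally, $\Psi\ge0$ and $\Psi(S_1,\lambda_0)=0$. Rearranging the sum and using Lemma~\ref{lem:potential}(i),
\[
\sum_{t=1}^n\Delta_t\ \le\ \sum_{t=1}^n\big(\Psi(S_t,\lambda_t)-\Psi(S_t,\lambda_{t-1})\big)\ \le\ 16d\,|\lambda_n|.
\]
Together with Claims~\ref{cl:mass} and~\ref{cl:drift}, this proves the lemma, since $224\cdot16\cdot2=7168$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \tb\ with a plan attaining $\tau_\mu$, and let $\rho=\max\mu/\min\mu$. Finding a certificate for $x$ in $S$ is a weighted set cover problem on the elements of $S\setminus\{x\}$. By~\eqref{eq:plan}, $z(x,\cdot)$ is a fractional cover, of cost $K(x)$. On $s$ elements, the greedy cover costs at most $1+\ln s$ times any fractional cover~\cite{Chv}.

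When $x$ is checked, $\mu(x)>\mu(S\setminus\{x\})$, so $s<\rho$. The check therefore costs at most $(1+\ln\rho)K(x)$. By Lemma~\ref{lem:core}, the expected total cost is at most $(Cd^2+2+2\ln\rho)\,\tau_\mu$. We conclude with Proposition~\ref{prop:relax}.
\end{proof}

\subsection{Generalisation to every target}

We remove the prior with the usual multiplicative weights argument~\cite{FS}.

\begin{lemma}\label{lem:minimax}
Let $\loss_T(x)\in[0,G]$ be defined for decision trees $T$ and candidates $x$. Suppose that, for every prior $\mu$, a procedure returns a random tree with $\E\sum_x\mu(x)\loss_T(x)\le1$. Then $J=\lceil G\ln n\rceil$ calls to it yield a random tree with $\E\,\loss_T(x)\le3$ for every $x$.
\end{lemma}

\begin{proof}
Give weight $1$ to each candidate. For $i=1,\dots,J$, let $\mu_i$ be proportional to the weights, obtain a tree $T_i$ for $\mu_i$, and multiply the weight of each $x$ by $1+\loss_{T_i}(x)/G$. Compare the final weight of $x$ with the final total weight, using $2^u\le1+u\le e^u$ on $[0,1]$. This gives
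\[
\ln2\cdot\sum_i\loss_{T_i}(x)\ \le\ G\ln n+\sum_i\sum_y\mu_i(y)\loss_{T_i}(y).
\]
The right-hand side has expectation at most $2J$. So a uniformly chosen $T_i$ has expected loss at most $2/\ln2<3$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Take a plan attaining $\tau$, and let $\eta=\lceil\ln(6/\varepsilon)\rceil$. To check $x$, ask each query $q$ independently with probability $\min\{1,\eta z(x,q)\}$, and return $x$ if all the answers agree with it. This takes at most $\eta\tau$ queries in expectation. By Lemma~\ref{lem:core}, under any prior the expected number of queries is at most $B=(Cd^2+2\eta)\tau$.

By~\eqref{eq:plan}, a target $y\ne x$ passes the check of $x$ with probability at most $e^{-\eta}$. So, given the past, this check produces an error with probability at most $e^{-\eta}(1-p(x))\le e^{-\eta}p(x)$. The sum of $p(x)$ over all checks has expectation equal to the probability that the true target is checked. Hence the error probability is at most $e^{-\eta}\le\varepsilon/6$.

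Apply Lemma~\ref{lem:minimax} with $G=n+3/\varepsilon$ and
\[
\loss_T(x)=\frac{\cost_T(x)}{2B}+\frac3\varepsilon\,\mathbf 1\{T\text{ errs on }x\}.
\]
For every target, we get at most $6B$ queries in expectation and error probability at most $\varepsilon$. The bounds on $\optr$ follow from the case $\varepsilon=1/3$ and Proposition~\ref{prop:relax}.
\end{proof}

\subsection{A lower bound for plans}

Any comparison with $\tau_\mu$ must lose a factor $\Omega(d)$. Take $X=\mathbb F_2^d$ with the uniform prior, and let the queries be the nonzero linear forms, at unit cost. The VC dimension is $d$. Every pair is split by $2^{d-1}$ queries, so the constant $z=2^{1-d}$ is a plan, and $\tau_\mu<2$. But a binary tree with $2^d$ leaves has average depth at least $d$. For the uniform prior, the largest value of $\opt_\mu/\tau_\mu$ in dimension $d$ therefore lies between $d/2$ and $Cd^2$.

\section{Approximation ratio for sparse histories}\label{sec:sparse}

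We now come back to the Regression Search Problem. For the histories considered here, we can remove both the dependence on the prior and the probability of error.

\subsection{Results}

\begin{definition}[Sparse DAG]
The \emph{trace} of a vertex $\vertex x$ on a set $A$ of vertices is the set of descendants of $\vertex x$ that belong to $A$. A DAG is \emph{$\kappa$-sparse} if every set $A$ carries at most $\kappa|A|$ distinct traces of size $2$.
\end{definition}

A \emph{merge} is a vertex with at least two parents.

\begin{proposition}\label{prop:sparse}
The following DAGs are $\kappa$-sparse, for some $\kappa$ depending only on $h$:
\begin{enumerate}[(i)]
\item those whose underlying graph has no $K_h$ minor;
\item those whose merges all lie on $h$ directed paths.
\end{enumerate}
\end{proposition}

The first family includes planar DAGs and DAGs of bounded treewidth. It contains the trees of Proposition~\ref{prop:tree}, and also the combed octopuses of~\cite{CDL}, on which \gb\ is exponentially bad. The second family describes projects where branches may start anywhere but are merged only into a few long-lived branches. Neither family restricts the indegree.

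\begin{theorem}\label{thm:sparse}
For every $\kappa$ there is a constant $\gamma$ such that, on $\kappa$-sparse DAGs, the following can be sampled in polynomial time:
\begin{enumerate}[(i)]
\item for any prior $\mu$, a strategy whose average number of queries is at most $\gamma\cdot\opt_\mu$ in expectation;
\item a randomised strategy that never errs and, for every faulty commit, asks at most $\gamma\cdot\optr\le\gamma\cdot\opt$ queries in expectation.
\end{enumerate}
\end{theorem}

\subsection{Proof of sparsity}

The first case uses the kind of minor construction that bounds the VC dimension of balls in minor-free graphs and digraphs~\cite{CEV,LW}.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Fix $A$.

(i) For $\vertex u\in A$, let $B_{\vertex u}$ be the set of vertices with trace $\{\vertex u\}$. These sets are disjoint. Each nonempty one is connected, since a path from one of its vertices to $\vertex u$ stays inside it.

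For each trace $\{\vertex u,\vertex v\}$ of size $2$, choose as its witness the last vertex with this trace in a fixed topological order. Distinct traces have distinct witnesses, so at most $|A|$ traces have their witness in $A$. Any other witness has a child that reaches $\vertex u$ and a child that reaches $\vertex v$. By the choice of the witness, these children lie in $B_{\vertex u}$ and $B_{\vertex v}$. No witness lies in any of these sets. So the remaining traces are the edges of a minor with at most $|A|$ vertices. A $K_h$-minor-free graph has $O_h(1)$ edges per vertex~\cite{Mad}, which gives the bound.

(ii) Let $B$ be the union of the traces of those merges whose trace has size at most $2$. Traces are nested along a directed path, so $|B|\le2h$. At most $2h|A|$ pairs meet $B$.

Suppose that $\vertex x$ has a trace $\{\vertex u,\vertex v\}$ disjoint from $B$. Then a path from $\vertex x$ to $\vertex u$ contains no merge, so $\vertex x$ is reached from $\vertex u$ by following unique parents. Any two vertices reached in this way have nested traces. Hence the traces of size $2$ that avoid $B$ are pairwise disjoint, and $\kappa=2h+1$ is suitable.
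\end{proof}

\subsection{Proof of the upper bound}

We need cheap certificates. We use a theorem of Chan, Grant, K\"onemann and Sharpe~\cite{CGKS}, which builds on Varadarajan's quasi-uniform sampling. Fix a constant $\beta$. Suppose that, in a set cover instance, every subfamily of $N\ge1$ sets has the following property: for all $k\ge1$, the elements lying in at most $k$ of these sets have at most $\beta Nk^\beta$ distinct membership patterns. Then a randomised polynomial-time algorithm finds a cover whose expected size is $O_\beta(1)$ times the fractional optimum.

\begin{lemma}\label{lem:shallow}
A $\kappa$-sparse DAG has VC dimension at most $2\kappa+1$, even if all its vertices are candidates. For some $\beta=\beta(\kappa)$ and all $k\ge1$, every nonempty set $A$ carries at most $\beta|A|k^\beta$ traces of size at most $k$.
\end{lemma}

\begin{proof}
A shattered set of size $d$ carries $\binom d2\le\kappa d$ traces of size $2$, so $d\le2\kappa+1$.

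For the second part we may assume $k\ge2$, and we use the Clarkson--Shor sampling argument~\cite{CS}. Join two vertices of $A$ if they belong to a common trace of size at most $k$. Given $A'\subseteq A$, keep each vertex of $A'$ independently with probability $1/k$. An edge inside $A'$ becomes a trace on the sample with probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$. The expected number of traces of size $2$ on the sample is at most $\kappa|A'|/k$. So $A'$ spans at most $3\kappa k|A'|$ edges.

We can therefore order $A$ so that each vertex has at most $6\kappa k$ later neighbours. The number of cliques of size at most $d$ is then at most $1+|A|(6\kappa k+1)^{d-1}$. By Pajor's lemma~\cite{Paj}, a family of sets shatters at least as many sets as it has members. Every set shattered by the traces of size at most $k$ is such a clique, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
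Fix a plan and a candidate $\vertex x$. The query $\vertex x$ separates $\vertex x$ from all its non-ancestors. A query separates $\vertex x$ from a strict ancestor $\vertex y$ exactly when it is a descendant of $\vertex y$ and not of $\vertex x$. It thus remains to cover the strict ancestors of $\vertex x$ by ancestor sets of non-descendants of $\vertex x$. By~\eqref{eq:plan}, this problem has a fractional solution of size at most $K(\vertex x)$. Lemma~\ref{lem:shallow} and the theorem quoted above give a certificate of expected size $1+O_\kappa(K(\vertex x))=O_\kappa(K(\vertex x))$.

With these certificates \tb\ never errs. By Lemma~\ref{lem:core}, it asks $O_\kappa(1)\sum_x\mu(x)K(x)$ queries in expectation. A plan attaining $\tau_\mu$ gives (i). A plan attaining $\tau$ gives a bound $B=O_\kappa(\tau)$ valid for every prior. Then Lemma~\ref{lem:minimax}, with $\loss_T(x)=\cost_T(x)/B$, and Proposition~\ref{prop:relax} give (ii).
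\end{proof}

\section{What can a deterministic strategy achieve?}\label{sec:det}

The previous bounds concern expected costs. Plans also allow us to bound the height of a single tree, with a larger ratio.

\begin{theorem}\label{thm:det}
For unit costs, one can construct in expected polynomial time a strategy whose worst-case number of queries is $O\big(d\log(\opt)(\log\log n)^2\big)\cdot\opt$.
\end{theorem}

\noindent\textit{\textbf{Proof idea}}
We again place weights $\lambda$ on queries that the plan recommends. Multiplicative weights on the candidates replace the martingale, and bound $|\lambda|$ on every branch. From time to time we ask a net of queries, after which all remaining candidates are close to each other with respect to $\lambda$. This contradicts~\eqref{eq:plan} unless half of the weight has gone. The nets are organised like a binary counter, as in the logarithmic method~\cite{BS}.

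\begin{proof}[Detailed proof]
Take a plan attaining $\tau$. Set $\ell=\lceil\log_2n\rceil$, $k=\lceil\tau/\ell\rceil$ and $\xi=1/(16m)$, and let $h$ be the number of binary digits of $9\ell$. Let $u(x,q)$ be $\sqrt{z(x,q)}$ rounded up to a multiple of $\xi$. Then $u\le1$ and $\sum_qu(x,q)^2\le\tau+2m\xi\le2\tau$.

For $\nu\colon Q\to[0,\infty)$, the \emph{$\nu$-distance} between two candidates is the $\nu$-weight of the set of queries that split them. A \emph{net} for $\nu$ is a set of queries that splits every pair at $\nu$-distance at least $1/(256h)$. By Sauer's lemma, the sets of queries splitting a pair form a family of VC dimension $O(d)$. The $\varepsilon$-net theorem~\cite{HW,BEHW} states that, with probability at least $1/2$, a sample of $O((d/\varepsilon)\log(1/\varepsilon))$ queries from $\nu/|\nu|$ meets every such set of weight at least $\varepsilon|\nu|$. By sampling and testing, we find in expected polynomial time a net of size $O(dh|\nu|\log(h|\nu|))$. It is empty if $|\nu|<1/(256h)$.

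\medskip
\noindent\textbf{The strategy.}
Initially all candidates are \emph{active} and have weight $1$. We keep numbers $v(q)$, initially $0$, and put $\lambda=v^2$. Let $p$ be the distribution on the active candidates proportional to their weights, and let $\bar u(q)=\sum_xp(x)u(x,q)$. While some candidate is active, perform the first applicable operation.
\begin{enumerate}
\item \emph{Setting aside.} If $p(x)>1/4$ for some $x$, make $x$ inactive and put it in a waiting list.
\item \emph{Raising.} If $\bar u(q)\ge2(v(q)+\xi)$ for some $q$, increase $v(q)$ by $\xi$. Then multiply by $1-\xi u(x,q)/k$ the weight of every active $x$ with $u(x,q)\ge v(q)$.
\item \emph{Cleaning.} Suppose that this is the $j$-th cleaning. Let $\lambda_j$ be the current $\lambda$, with $\lambda_0=0$, and let $j'$ be $j$ with its last nonzero binary digit changed to $0$. Ask a net for $\nu_j=\lambda_j-\lambda_{j'}$, and delete the candidates that contradict an answer.
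\end{enumerate}
At the end the target is in the waiting list. We find it by repeatedly asking a query that splits this list.

\begin{claim}\label{cl:budget}
As long as some candidate is active, the total active weight is at least $e^{-5\ell}$ times its initial value. Moreover, $|\lambda|\le20\,\opt$ at all times.
\end{claim}

A candidate $x$ is affected by at most $u(x,q)/\xi$ raises of $q$. Since $1-t\ge e^{-2t}$ for $0\le t\le1/2$, its weight stays at least $\exp(-2\sum_qu(x,q)^2/k)\ge e^{-4\ell}$. The initial total is $n\le e^\ell$, which gives the first assertion.

Consider a raise that brings $v(q)$ to the value $v$. It increases $\lambda(q)$ by at most $2\xi v$. It removes a fraction at least $\xi(\bar u(q)-v)/k\ge\xi v/k$ of the total weight, and leaves the active set unchanged. Hence $|\lambda|\le2k\cdot5\ell\le10(\tau+\ell)\le20\,\opt$.

\begin{claim}\label{cl:halving}
Each cleaning removes more than half of the active weight, and there are at most $9\ell$ cleanings.
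\end{claim}

Consider the $j$-th cleaning and assume the assertion for the earlier ones. Claim~\ref{cl:budget} gives $j\le1+5\ell/\ln2\le9\ell$. So $\lambda_j=\nu_j+\nu_{j'}+\nu_{j''}+\cdots$ has at most $h$ terms, and a net has been asked for each of them. Any two surviving candidates are therefore at $\lambda_j$-distance at most $1/256$.

Suppose that the active survivors carry at least half of the weight. Let $p'$ be $p$ conditioned on them, and let $a'$, $g'$, $\bar u'$ be the quantities associated with $p'$. Since the first two operations did not apply, $\max p'\le1/2$ and $\bar u'\le2\bar u\le4(v+\xi)$. The minimum of two numbers is at most their geometric mean, so $g'\le(\bar u')^2\le32(\lambda_j+\xi^2)$. Also $a'\le2a'(1-a')$, so $\sum_qa'(q)\lambda_j(q)$ is at most the expected $\lambda_j$-distance between two independent samples from $p'$. Now~\eqref{eq:upper} and~\eqref{eq:lower} give
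\[
\frac14\ \le\ \sum_qa'(q)g'(q)\ \le\ \frac{32}{256}+16m\xi^2\ \le\ \frac3{16},
\]
a contradiction.

\medskip
\noindent\textbf{Conclusion.}
Each increment $\lambda_i-\lambda_{i-1}$ contributes to at most $h$ of the $\nu_j$, one for each position of the last nonzero digit of $j$. So $\sum_j|\nu_j|\le20h\,\opt$. As $h=O(\log\log n)$ and $h=O(\opt)$, the nets contain $O(dh^2\,\opt\log\opt)$ queries in total. Each setting aside removes at least a quarter of the weight, so the waiting list has $O(\ell)$ members and costs $O(\opt)$ further queries.

Each branch has at most $m/\xi$ raises, and only the $n$ branches followed by some target need to be built. The construction thus takes expected polynomial time.
\end{proof}

\section{Conclusion}

For the uniform prior, and for randomised search against the worst target, the approximation ratio of the Decision Tree problem can be bounded in terms of the VC dimension alone. Greedy bisection does not achieve this, but a linear program on triples of candidates does. For regression search, this gives constant ratios on large families of histories with merges of any size.

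Several questions remain open.
\begin{itemize}
\item Can $O(d^2)$ be improved to $O(d)$? For the uniform prior, this would match the lower bound for plans and would contain the classical $O(\log n)$ ratio as a special case.
\item Can the factor $(\log\log n)^2$ be removed from Theorem~\ref{thm:det}?
\item Is the deterministic worst-case optimum approximable within a constant on sparse histories? Theorem~\ref{thm:sparse} bounds only the expected number of queries for each faulty commit.
\item Our constants are large, and the linear program has $O(n^3m)$ variables. Can a good plan be computed fast enough for real repositories?
\end{itemize}

\end{document}
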